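\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lg}{\mathcal{L}}

\title{A Sharp One-Sided McDiarmid-Type Inequality for Heavy Tails\\ via Randomly Ordered Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the upper tail of a function of independent random variables whose coordinatewise gaps have moments of order $p\in(1,2]$. When the conditional moments of the gaps sum to at most $v$, Eshima, Esposito and Paudice bound this tail by $e^{-s/q}$, where $q=p/(p-1)$ and $s=t^qv^{1-q}$. Under a weaker hypothesis, we prove the bound $e^{-\kappa_ps}\min\{1,C_p(1+\kappa_ps)^{-\gamma_p}\}$, with explicit $\kappa_p$ and $\gamma_p>0$. The constant $\kappa_p$ is optimal already for i.i.d.\ sums, and it tends to $1$ as $p\downarrow1$, whereas $1/q$ tends to $0$. Under our hypothesis, the whole bound is optimal for every $t$ up to a factor depending only on $p$. For $p<2$, the power $\gamma_p$ is strictly smaller than the power $1/2$ that we obtain for sums. In the high-probability form, the almost sure bound $v$ can be replaced by a tail average at no cost, so the function need not be bounded above.
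\end{abstract}

\section{Introduction}
The bounded-differences inequality \citep{mcdiarmid} turns the stability of a statistic under changes of one input into an exponential tail bound. With heavy-tailed data, one extreme observation can produce a large deviation, and two-sided exponential bounds fail. Often, however, extreme observations push the statistic in only one direction. A very large loss, for example, can only decrease the difference between population risk and empirical risk. The opposite tail, which is the one needed for generalization, can then remain light.

\citet{eep} recently established this for general functions $f$ of independent inputs. Let $D_k$ be the distance from $f$ to its essential supremum in the $k$-th input, and let $W$ be the sum of the conditional $p$-th moments of the $D_k$. Their Theorem~3.1 states that, if $W\le v$ almost surely, then
\begin{equation}\label{eq:eep}
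\Pp(f-\E f\ge t)\le e^{-s/q},\qquad s=t^qv^{1-q},\quad q=\frac p{p-1}.
\end{equation}
It is natural to ask how small this tail really is, and whether $W$ has to be bounded.

\paragraph{Contribution.} Theorem~\ref{thm:main} strengthens \eqref{eq:eep} in three ways. First, it replaces $1/q$ by the optimal constant $\kappa_p$. This multiplies the exponent by about $2.75$ at $p=3/2$, and by an unbounded factor as $p\downarrow1$. Second, it gains a polynomial factor of order $s^{-\gamma_p}$ for every $p\in(1,2]$. Third, its high-probability form needs only $\E W<\infty$. Theorem~\ref{thm:sharp} gives a matching lower bound under our hypothesis, and also finds the exact order for sums. Table~\ref{tab:comparison} summarizes the comparison.

The constant $\kappa_p$ alone could be obtained by inserting the best scalar inequality into the proof of \eqref{eq:eep}. The polynomial factor is beyond the Chernoff method. We obtain it from a new martingale inequality and a lemma that transfers martingale tail bounds to functions of independent variables at the cost of a factor $e$.

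\begin{table}[t]
\centering\footnotesize
\caption{\small Bounds on $\Pp(f-\E f\ge t)$, with $s=t^qv^{1-q}$. Here $\overline\Phi$ is the standard normal tail, and $\asymp$ gives the order of the worst case. The condition $A^\nu\le v$, defined in Section~\ref{sec:results}, is weaker than $W\le v$.}\label{tab:comparison}
\medskip
\begin{tabular}{llll}
\toprule
Setup & Result & Assumption & Tail\\
\midrule
General $f$ & \citet{eep}, Thm.~3.1 & $W\le v$ & $\le e^{-s/q}$\\
 & Theorems~\ref{thm:main} and \ref{thm:sharp} & $A^\nu\le v$ & $\asymp(1+s)^{-\gamma_p}e^{-\kappa_ps}$\\
 & Theorem~\ref{thm:main} & $A^\nu\le v$, $p=2$ & $\le\frac{e^3}2\overline\Phi(\sqrt s)$\\
\midrule
Sums & \citet{pinelis} & $W\le v$, $p=2$ & $\le\frac{e^2}2\overline\Phi(\sqrt s)$\\
 & \citet{eep}, Cor.~3.6 & $W\le v$ & $\le e^{-s/q}$\\
 & Theorem~\ref{thm:sharp} & $W\le v$ & $\asymp(1+s)^{-1/2}e^{-\kappa_ps}$\\
\bottomrule
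\end{tabular}
\end{table}

\section{Related Work}
\paragraph{Generalizations of McDiarmid's inequality.} The closest work is \citet{eep}, which also surveys the extensions to unbounded differences. Their proof of \eqref{eq:eep} tensorizes the reverse Kullback--Leibler divergence by averaging over all orderings of the inputs. We take the gaps $D_k$ and this averaging idea from them, and apply the averaging to the Doob martingales of $f$. For square-integrable functions, random variance proxies appear in the inequalities of \citet{blm}, \citet{bblm} and \citet{ks}. Tail averages, also called conditional values-at-risk, are used by \citet{marchina} to measure the deviations of empirical processes. Here they measure the proxy $W$.

\paragraph{Concentration for heavy-tailed random variables.} For sums and $p=2$, inequality \eqref{eq:eep} goes back to \citet{pu}, who also identified Poisson extremal laws. \citet{pinelis} refined it to a normal comparison, including for martingales with a deterministic bound on each conditional second moment. Our explicit estimate for $p=2$ uses his test functions and his passage from moments to tails. For i.i.d.\ sums and $p<2$, inequality \eqref{eq:eep} is due to Aminian et al.\ \citep[see][Remark~3.7]{eep}. \citet{fgl} prove exponential martingale bounds with $p$-th order variations, in the style of \citet{freedman}.

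\paragraph{Polynomial factors.} The factor missing from exponential bounds for bounded summands was studied by \citet{talagrand} and \citet{bentkus}. \citet{gpz} and \citet{az} showed that controlled martingales can have local probabilities with a power different from the classical $1/2$. Our power $\gamma_p$ is a large-deviation instance of this phenomenon. We find it by constructing super- and subsolutions, following the special-function method of \citet{burkholder}.

\section{Results}\label{sec:results}
Let $\X=(X_1,\dots,X_n)$ have independent coordinates, let $f=f(\X)$ be integrable, and put $S=f-\E f$. Fix $p\in(1,2]$ and $q=p/(p-1)$. We write $\E^{(k)}$ and $\sup_k$ for the expectation and the essential supremum over $X_k$, with the other inputs fixed, and set
\[
D_k=\sup\nolimits_kf-f,\qquad W=\sum_{k=1}^n\E^{(k)}[D_k^p].
\]

\begin{assumption}\label{ass}
$\E W<\infty$.
\end{assumption}

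For an ordering $\pi$ of $[n]=\{1,\dots,n\}$, let $\F_i^\pi=\sigma(X_{\pi(1)},\dots,X_{\pi(i)})$ and $M_i^\pi=\E[f\mid\F^\pi_i]$. The analogue of $W$ along this martingale is
\[
A^\pi=\sum_{i=1}^n\E[(d_i^\pi)^p\mid\F^\pi_{i-1}],\qquad d_i^\pi=\sup\nolimits_{\pi(i)}M_i^\pi-M_i^\pi .
\]
For a probability distribution $\nu$ on orderings, let $A^\nu=\sum_\pi\nu(\pi)A^\pi$. The tail average of an integrable $Y\ge0$ at level $\delta\in(0,1)$ is
\[
[Y]_\delta=\sup\{\E[gY]:0\le g\le1/\delta,\ \E g=1\}\le\min\{\|Y\|_{L_\infty},\E Y/\delta\}.
\]
It is the mean of $Y$ over the fraction $\delta$ of outcomes where $Y$ is largest.

We now define the constants. Let $\phi(z)=e^{-z}-1+z$. For $p<2$, let $u$ be the unique positive solution of $u\phi'(u)=p\phi(u)$ (Lemma~\ref{lem:scalar}), and put
\begin{equation}\label{eq:constants}
c_p=\sup_{z>0}\frac{\phi(z)}{z^p}=\frac{\phi(u)}{u^p},\qquad
\kappa_p=\frac{(pc_p)^{1-q}}q,\qquad
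\gamma_p=\frac{u}{2(p-1)(e^u-1)} .
\end{equation}
For $p=2$, put $u=0$ and $c_2=\kappa_2=\gamma_2=1/2$. For $p<2$ we have $1/q<\kappa_p<1$ and $0<\gamma_p<1/2$, and $\kappa_p\to1$ as $p\downarrow1$. Some rounded values are
\[
\begin{array}{c|cccc}
p&2&7/4&3/2&5/4\\\hline
1/q&0.500&0.429&0.333&0.200\\
\kappa_p&0.500&0.769&0.918&0.992\\
\gamma_p&0.500&0.419&0.284&0.080
\end{array}
\]
For $x\in\mathbb R$ and $v>0$, the rate function is
\begin{equation}\label{eq:rate}
I(x,v)=\sup_{\beta\ge0}(\beta x-c_p\beta^pv)=\kappa_p\,x_+^q\,v^{1-q}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $C_p\ge1$, depending only on $p$, such that the following statements hold under Assumption~\ref{ass}, with
\[
T(r)=e^{-r}\min\{1,\,C_p(1+r)^{-\gamma_p}\}.
\]
\begin{enumerate}
\item[(i)] Let $v>0$. Suppose that $W\le v$ almost surely or, more generally, that $A^\nu\le v$ almost surely for some $\nu$. Then, for every $t>0$,
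\begin{equation}\label{eq:tail}
\Pp(f-\E f\ge t)\le T\!\left(\kappa_p\frac{t^{p/(p-1)}}{v^{1/(p-1)}}\right).
\end{equation}
If $p=2$, this probability is also at most $\frac{e^3}2\overline\Phi(t/\sqrt v)$.
\item[(ii)] Let $\delta\in(0,1)$, $V_\delta=\inf_\nu[A^\nu]_\delta$ and $L_\delta=T^{-1}(\delta)$. With probability at least $1-\delta$,
\begin{equation}\label{eq:confidence}
f-\E f\le V_\delta^{1/p}\left(\frac{L_\delta}{\kappa_p}\right)^{(p-1)/p}.
\end{equation}
Moreover, $V_\delta\le[W]_\delta$ and $L_\delta\le\min\{\ell,\ \ell-\gamma_p\ln(1+\ell)+\ln(2C_p)\}$, where $\ell=\ln(1/\delta)$.
\end{enumerate}
\end{theorem}

Since $T(r)\le e^{-r}$ and $\kappa_p\ge1/q$, inequality \eqref{eq:tail} implies \eqref{eq:eep}. For $p<2$ it is strictly stronger at every $t>0$, whatever the value of $C_p$.

To state optimality, consider the supremum of $\Pp(f-\E f\ge t)$ over all $n$, all independent inputs, and all $f$ satisfying Assumption~\ref{ass} in a given class. Denote it by $\tau_{\rm sum}$ for additive functions $f=\sum_kf_k(X_k)$ with $W\le v$, by $\tau_W$ for all functions with $W\le v$, and by $\tau_A$ for all functions with $A^\nu\le v$ for some $\nu$. Rescaling $f$ shows that each supremum is a nonincreasing function of $r=I(t,v)$ alone. By Proposition~\ref{prop:average} below, $\tau_{\rm sum}\le\tau_W\le\tau_A$.

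\begin{theorem}\label{thm:sharp}
For all $r>0$, up to positive factors depending only on $p$,
\[
\tau_A(r)\asymp(1+r)^{-\gamma_p}e^{-r},\qquad \tau_{\rm sum}(r)\asymp(1+r)^{-1/2}e^{-r}.
\]
The lower bound on $\tau_{\rm sum}$ holds already for sums of i.i.d.\ two-valued variables.
\end{theorem}

Thus, for the class of \citet{eep}, $-\ln\tau_W(r)=r+\Theta(\ln r)$ as $r\to\infty$. For $p=2$ we obtain $\tau_W$ up to a constant factor. For $p<2$ we only confine the coefficient of $\ln r$ to $[\gamma_p,1/2]$.

\begin{remark}
Part (ii) of Theorem~\ref{thm:main} covers functions to which \eqref{eq:eep} does not apply. Let the $X_k$ be i.i.d.\ and unbounded above, with essential infimum $0$ and $M=\E X_1^p<\infty$. For $f=-n^{-1}\sum_kX_kX_{k+1}$, with indices modulo $n\ge3$, the variable $W=Mn^{-p}\sum_k(X_{k-1}+X_{k+1})^p$ is unbounded. However, $[W]_\delta\le\E W+\delta^{-1}\E|W-\E W|=O(n^{1-p})$, the same order in $n$ as for an empirical mean. The function $f=\min(X_1,X_2)$ also satisfies Assumption~\ref{ass}, since $D_1=(X_2-X_1)_+$, and it is not bounded above.
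\end{remark}

\subsection{Randomly ordered martingales and proof of the main theorem}\label{sec:proof}
The proof has three ingredients. The first compares the martingale quantities with $W$.

\begin{proposition}\label{prop:average}
Under Assumption~\ref{ass}, every $d_i^\pi$ is nonnegative and in $L_p$, and
\[
S=\sum_{i=1}^n\bigl(\E[d_i^\pi\mid\F_{i-1}^\pi]-d_i^\pi\bigr)\quad\text{for every }\pi.
\]
If $\nu$ is uniform, then $\|A^\nu\|_{L_\infty}\le\|W\|_{L_\infty}$ and $[A^\nu]_\delta\le[W]_\delta$ for all $\delta\in(0,1)$.
\end{proposition}

The second is the martingale inequality that produces the polynomial factor.

\begin{proposition}\label{prop:martingale}
Let $d_1,\dots,d_n$ be nonnegative, in $L_p$, and adapted to a filtration $(\F_i)_{i=0}^n$. Put
\[
S=\sum_{i=1}^n\bigl(\E[d_i\mid\F_{i-1}]-d_i\bigr),\qquad A=\sum_{i=1}^n\E[d_i^p\mid\F_{i-1}].
\]
There is $C_p'\ge1$, depending only on $p$, such that for all $\beta\ge0$ and $t,v>0$,
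\begin{align}
\E\exp(\beta S-c_p\beta^pA)&\le1,\label{eq:mgf}\\
\Pp(S\ge t,\ A\le v)&\le C_p'\,(1+I(t,v))^{-\gamma_p}e^{-I(t,v)},\label{eq:mart}\\
\Pp(S\ge t,\ A\le v)&\le\tfrac{e^2}2\,\overline\Phi(t/\sqrt v)\qquad\text{if }p=2.\label{eq:mart2}
\end{align}
\end{proposition}

Both propositions are proved in Appendix~\ref{app:proofs}. They cannot be combined directly, because $W$ controls only the average of $A^\pi$ over orderings, while \eqref{eq:mart} concerns the event $\{A^\pi\le v\}$. The third ingredient shows that control of a conditional mean is enough.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $A\ge0$ be integrable, let $\Ev$ be an event of positive probability, and let $h:(0,\infty)\to\mathbb R$ be convex with $h(0+)=\infty$. Suppose that $\Pp(\Ev\cap\{A\le v\})\le e^{-h(v)}$ for all $v>0$. Then $\bar v=\E[A\mid\Ev]$ is positive and $\Pp(\Ev)\le e^{1-h(\bar v)}$.
\end{lemma}

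\begin{proof}
Since $h(0+)=\infty$, we have $A>0$ almost surely on $\Ev$. Let $F(v)=\Pp(A\le v\mid\Ev)$. The hypothesis gives $h(A)\le-\ln\Pp(\Ev)-\ln F(A)$ on $\Ev$. Also, $\Pp(F(A)\le y\mid\Ev)\le y$ for $0\le y\le1$, so $\E[-\ln F(A)\mid\Ev]\le1$. By Jensen's inequality, $h(\bar v)\le\E[h(A)\mid\Ev]\le1-\ln\Pp(\Ev)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_p=eC_p'$. Fix $\nu$ and $t>0$, and suppose that $\Ev=\{S\ge t\}$ has positive probability. Draw $\pi\sim\nu$ independently of $\X$, and let $A=A^\pi$. Conditionally on $\pi$, Proposition~\ref{prop:martingale} applies to $(S,A)$, so \eqref{eq:mgf}--\eqref{eq:mart2} also hold unconditionally. Since $\Ev$ depends only on $\X$,
\[
\bar v\coloneqq\E[A\mid\Ev]=\E[A^\nu\mid\Ev].
\]
Both $I(t,v)$ and $\ln I(t,v)$ are convex in $v$, and $y\mapsto\ln(1+e^y)$ is convex and increasing. Hence
\[
h(v)=I(t,v)+\gamma_p\ln(1+I(t,v))-\ln C_p'
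\]
is convex. By \eqref{eq:mart} and Lemma~\ref{lem:transfer}, $\bar v>0$ and $\Pp(\Ev)\le C_p(1+I(t,\bar v))^{-\gamma_p}e^{-I(t,\bar v)}$. By \eqref{eq:mgf} and Jensen's inequality, $\Pp(\Ev)\exp(\beta t-c_p\beta^p\bar v)\le1$ for every $\beta\ge0$, so $\Pp(\Ev)\le e^{-I(t,\bar v)}$ as well. Together,
\begin{equation}\label{eq:master}
\Pp(\Ev)\le T\bigl(I(t,\E[A^\nu\mid\Ev])\bigr).
\end{equation}

If $A^\nu\le v$, then $\bar v\le v$, and \eqref{eq:tail} follows because $T$ is decreasing. Proposition~\ref{prop:average} covers the case $W\le v$. For $p=2$, use \eqref{eq:mart2} and $h(v)=-\ln(\frac{e^2}2\overline\Phi(t/\sqrt v))$ in the same way. This $h$ is convex because $-\ln\overline\Phi$ is convex and increasing and $t/\sqrt v$ is convex in $v$. This proves (i).

For (ii), note that $T$ is a decreasing bijection from $[0,\infty)$ onto $(0,1]$. Let $t>[A^\nu]_\delta^{1/p}(L_\delta/\kappa_p)^{1/q}$, and suppose that $\Pp(\Ev)>\delta$. Taking $g=\mathbf 1_\Ev/\Pp(\Ev)$ in the definition of the tail average gives $\bar v\le[A^\nu]_\delta$. Then $I(t,\bar v)>L_\delta$, and \eqref{eq:master} gives $\Pp(\Ev)<\delta$, a contradiction. As $\nu$ is arbitrary, $\Pp(S\ge t)\le\delta$ for every $t$ above the right-hand side of \eqref{eq:confidence}, which proves \eqref{eq:confidence}.

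The bound $V_\delta\le[W]_\delta$ is part of Proposition~\ref{prop:average}. Finally, $e^{-2r}\le T(r)\le e^{-r}$ gives $\ell/2\le L_\delta\le\ell$. Therefore
\[
L_\delta\le\ell+\ln C_p-\gamma_p\ln(1+L_\delta)\le\ell-\gamma_p\ln(1+\ell)+\ln(2C_p).\qedhere
\]
\end{proof}

\subsection{Applications}
We return to the three applications of \citet{eep}. In each case, the constant $\kappa_p$ alone divides by $q\kappa_p$ the sample size at which the deviation term reaches a prescribed value.

\subsubsection{Empirical Mean Estimator}
Let $X_1,\dots,X_n$ be independent, with $X_k\le b_k$ almost surely for constants $b_k$. Assume that $M=n^{-1}\sum_k\E(b_k-X_k)^p\in(0,\infty)$, and let $\overline X_n$ be the empirical mean.

\begin{corollary}\label{cor:mean}
There is $C_p''$, depending only on $p$, such that for every $t>0$,
\[
\Pp(\overline X_n-\E\overline X_n\ge t)\le e^{-r}\min\{1,C_p''(1+r)^{-1/2}\},\qquad r=\kappa_p\,n\,t^qM^{1-q}.
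\]
\end{corollary}

\subsubsection{Median-of-Means Estimator}
Split the same observations into an odd number $N$ of blocks of equal size, and let $\widehat\mu$ be the median of the block means.

\begin{corollary}\label{cor:mom}
For every $t>0$, $\ \Pp(\widehat\mu-\E\widehat\mu\ge t)\le T\bigl(\kappa_p\,n\,(t/N)^qM^{1-q}\bigr)$.
\end{corollary}

\subsubsection{Uniform risk bounds for unbounded losses}
Let $X_1,\dots,X_n$ be i.i.d., and let $\mathcal G$ be a nonempty countable class of nonnegative measurable losses with $M_{\mathcal G}=\sup_{g\in\mathcal G}\E g(X_1)^p<\infty$. Let $\mathfrak R_n=\E\sup_{g\in\mathcal G}n^{-1}\sum_k\varepsilon_kg(X_k)$, where the $\varepsilon_k$ are independent uniform signs, independent of $\X$.

\begin{corollary}\label{cor:risk}
For every $\delta\in(0,1)$, with probability at least $1-\delta$, all $g\in\mathcal G$ satisfy
\[
\E g(X_1)\le\frac1n\sum_{k=1}^ng(X_k)+2\mathfrak R_n+M_{\mathcal G}^{1/p}\left(\frac{L_\delta}{\kappa_pn}\right)^{(p-1)/p}.
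\]
\end{corollary}

\section{Conclusion and Future Work}
We found the optimal exponential constant in the one-sided McDiarmid-type inequality, gained a polynomial factor, and replaced the almost sure moment bound by a tail average. The tail bound has the exact order under the martingale hypothesis $A^\nu\le v$. Two questions remain for $p<2$. We have not computed a numerical value of $C_p$. We also do not know the exact power for the smaller class $W\le v$. Our examples with power $\gamma_p$ use early inputs to select the later inputs that matter, and we have no comparable bound on $W$ for them. We expect that $\tau_W$ has power $1/2$, but have not proved it.

\appendix
\section{Deferred proofs}\label{app:proofs}
\paragraph{Notation.} We drop the subscript from $c_p,\kappa_p,\gamma_p$. Put $\omega(z)=c-\phi(z)/z^p\ge0$ for $z>0$, and $\alpha=c(p-1)\gamma$. Let $J=[u/2,2u]$ if $p<2$, and $J=(0,1]$ if $p=2$. For a smooth function $U(x,v)$ and $d\ge0$, define
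\[
\Lg_dU(x,v)=U(x+d,v)-U(x,v)-d\,U_x(x,v)-d^p\,U_v(x,v).
\]
In the martingale problem, $x$ is the distance to the target level and $v$ is the unused moment budget. Two auxiliary lemmas are collected in Appendix~\ref{app:math}.

\subsection{Proof of the averaging bound (Proposition~\ref{prop:average})}
Fix $\pi$ and $i$. Let $k=\pi(i)$, let $B$ be the set of indices preceding $k$, and write $X_B=(X_j)_{j\in B}$ and $w_k=\E^{(k)}[D_k^p]$. The function $\sup_kf=f+D_k$ is integrable and does not depend on $X_k$, so $M_i^\pi\le\E[\sup_kf\mid X_B]$. By Fubini's theorem, $\sup_kM_i^\pi$ obeys the same bound. Using also Jensen's inequality, we get
\[
0\le d_i^\pi\le\E[D_k\mid X_B,X_k],\qquad \E[(d_i^\pi)^p\mid\F_{i-1}^\pi]\le\E[w_k\mid X_B].
\]
Since $\sup_kM_i^\pi$ is $\F_{i-1}^\pi$-measurable, $M_i^\pi-M_{i-1}^\pi=\E[d_i^\pi\mid\F_{i-1}^\pi]-d_i^\pi$. This proves the first assertion.

Generate a uniform ordering by giving the indices independent uniform times in $[0,1]$. Given that $k$ has time $\theta$, its set of predecessors is distributed as $B_\theta\setminus\{k\}$, where $B_\theta$ contains each index independently with probability $\theta$. Since $w_k$ does not depend on $X_k$, we have $\E[w_k\mid X_{B\setminus\{k\}}]=\E[w_k\mid X_B]$ for every $B\subseteq[n]$. Summing over $k$ gives, for uniform $\nu$,
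\[
A^\nu\le\Pi W,\qquad\text{where}\quad \Pi Y=\sum_{B\subseteq[n]}\left(\int_0^1\theta^{|B|}(1-\theta)^{n-|B|}\,d\theta\right)\E[Y\mid X_B].
\]
These are the weights used in \citet[Appendix~A.2]{eep}. As $\Pi$ is a convex combination of conditional expectations, $\|\Pi W\|_{L_\infty}\le\|W\|_{L_\infty}$. If $0\le g\le1/\delta$ and $\E g=1$, then $\Pi g$ has the same properties, so $\E[g\,\Pi W]=\E[(\Pi g)W]\le[W]_\delta$. \qed

\subsection{Proof of the martingale inequality (Proposition~\ref{prop:martingale})}
The power $\gamma$ comes from the next lemma. Part (b) will be used for the lower bound.

\begin{lemma}\label{lem:generator}
For $K>0$, let $G_\pm(r)=e^{-r}(r\pm K)^{-\gamma}$ and $U^\pm(x,v)=G_\pm(I(x,v))$. There is $K\ge2$, depending only on $p$, such that the following hold whenever $I(x,v)\ge2K$.
\begin{enumerate}
\item[(a)] $U^+_{xx}\ge0$, and $\Lg_dU^+\le0$ for all $d\ge0$.
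\item[(b)] If $p<2$, then $\Lg_dU^->0$ for $d=u\,U^-/|U_x^-|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=U^\pm$ and $r=I(x,v)\ge2K\ge4$. All implicit constants below depend only on $p$. They do not depend on $K$, because $r/2\le r\pm K\le2r$.

The claims are invariant under $(x,v,d)\mapsto(\lambda x,\lambda^pv,\lambda d)$ for $\lambda>0$, so we may assume $x=pcv$. Then $x=qr$, $I_x=1$ and $I_v=-c$. For $d\ge0$, put
\[
\iota(d)=I(x+d,v)=r\Bigl(1+\frac d{qr}\Bigr)^q,\qquad \Psi(d)=-\ln U(x+d,v)=\iota(d)+\gamma\ln(\iota(d)\pm K).
\]
Let $b=\Psi'(0)=1+\gamma/(r\pm K)$, so that $U_x=-bU$ and $U_v=cbU$ at $(x,v)$. Since $\iota''=(\iota')^2/(p\iota)$,
\begin{equation}\label{eq:psi}
\Psi''=(\iota')^2\left[\frac1{p\iota}\Bigl(1+\frac\gamma{\iota\pm K}\Bigr)-\frac\gamma{(\iota\pm K)^2}\right].
\end{equation}
The bracket is at least $1/(2\iota)-2/\iota^2\ge0$, so $\Psi$ is convex. Also, $\Psi''(0)\le b/(pr)\le b^2$, so $U_{xx}=(b^2-\Psi''(0))U\ge0$.

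For $d>0$, put $z=bd$ and $\rho=\Psi(d)-\Psi(0)-bd\ge0$. Then $\Lg_dU/U=e^{-z-\rho}-1+z-cb^{1-p}z^p$, or equivalently
\begin{equation}\label{eq:H}
H\coloneqq\frac{\Lg_dU}{z^pU}=-\omega(z)-z^{-p}e^{-z}(1-e^{-\rho})+c(1-b^{1-p}).
\end{equation}
The last term equals $\alpha/(r\pm K)+O(r^{-2})$. If $z\notin J$, Lemma~\ref{lem:scalar} gives $H\le-\omega_0+O(1/K)$, which is negative for large $K$.

Now let $z\in J$. Then $d\le z=O(1)$, and \eqref{eq:psi} gives $\Psi''=1/(pr)+O(r^{-2})$ on $[0,d]$. Hence both $\rho$ and $1-e^{-\rho}$ equal $z^2\bigl(1/(2pr)+O(r^{-2})\bigr)$. The function $z^{2-p}e^{-z}/(2p)$ is Lipschitz on the closure of $J$ and equals $\alpha$ at $z=u$, by Lemma~\ref{lem:scalar}. Substituting into \eqref{eq:H},
\begin{equation}\label{eq:expansion}
H=-\omega(z)+\frac\alpha{r\pm K}-\frac\alpha r+O\Bigl(\frac{|z-u|}r+\frac1{r^2}\Bigr).
\end{equation}
Since $\omega(z)\ge\omega_0(z-u)^2$ on $J$, completing the square gives $-\omega(z)+O(|z-u|/r)\le O(r^{-2})$. With the plus sign, therefore, $H\le(-\alpha K/2+O(1))/r^2$. With the minus sign and $z=u$, which is the choice in (b), \eqref{eq:expansion} gives $H\ge(\alpha K-O(1))/r^2$. A sufficiently large $K$ proves both claims.
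\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:martingale}]
Throughout, $D\ge0$ denotes a random variable with $m=\E D$ and $a=\E D^p<\infty$. From $\ln y\le y-1$,
\[
\ln\E e^{\beta(m-D)}\le\E\phi(\beta D)\le c\beta^pa .
\]
Applying this to the conditional law of each $d_i$ given $\F_{i-1}$ proves \eqref{eq:mgf}.

For \eqref{eq:mart}, take $K$ from Lemma~\ref{lem:generator}. Define $\widehat U(x,v)=G_+(\max\{I(x,v),2K+1\})$ for $v>0$, and $\widehat U(x,v)=0$ for $v\le0$. We claim that, for all $x$, $v$ and $D$,
\begin{equation}\label{eq:step}
\E\,\widehat U(x-m+D,\,v-a)\le\widehat U(x,v).
\end{equation}
If $a\ge v$, the left-hand side is zero. If $a<v$ and $I(x,v)\le2K+1$, the right-hand side is the maximum of $\widehat U$. In the remaining case, let $\beta$ attain the supremum in \eqref{eq:rate}. Since $\sup_{z\ge0}(z-cz^p)=\kappa<1$, for $\theta\in[0,1]$ we have
\[
I(x-\theta m,v-\theta a)\ge I(x,v)-\theta\,\E[\beta D-c(\beta D)^p]\ge I(x,v)-\kappa>2K.
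\]
So $I>2K$ on the region $\mathcal R$ of Lemma~\ref{lem:step}. On $\mathcal R$, both coordinates are bounded away from zero, so $U^+$ and its first derivatives are bounded. Lemmas~\ref{lem:generator}(a) and~\ref{lem:step} give \eqref{eq:step} for $U^+$. Since $\widehat U\le U^+$ on $\mathcal R$, with equality at $(x,v)$, the claim follows.

Let $S_i$ and $A_i$ be the partial sums of $S$ and $A$. By \eqref{eq:step}, applied to the conditional law of $d_i$, the process $\widehat U(t-S_i,v-A_i)$ is a nonnegative supermartingale. Therefore
\[
G_+(2K+1)\,\Pp(S\ge t,\ A<v)\le\widehat U(t,v)\le(1+I(t,v))^{-\gamma}e^{-I(t,v)}.
\]
Continuity in $v$ gives \eqref{eq:mart}, with $C_p'=1/G_+(2K+1)$.

For \eqref{eq:mart2}, let $Z$ be standard normal, fix $\sigma>0$, and put $U(x,v)=\E(\sqrt vZ-x+\sigma)_+^2$ for $v>0$. Then $U_{xx}=2U_v=2\overline\Phi((x-\sigma)/\sqrt v)$ is nonnegative and decreasing in $x$, so $\Lg_dU\le0$ by Taylor's formula. By Lemma~\ref{lem:step}, the extension of $U$ by zero to $v\le0$ satisfies \eqref{eq:step}. Jensen's inequality gives $U(x,v)\ge\sigma^2$ for $x\le0<v$. As above, $\Pp(S\ge t,A\le v)\le U(t,v)/\sigma^2$.

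We finish by the argument of \citet{pinelis}. By scaling, take $v=1$. Log-concavity gives $\overline\Phi(t+y)\le\overline\Phi(t)e^{-\lambda y}$ for all real $y$, where $\lambda=-(\ln\overline\Phi)'(t)>0$. With $\sigma=2/\lambda$,
\[
\frac{U(t,1)}{\sigma^2}=\frac1{\sigma^2}\int_0^\infty2y\,\overline\Phi(t-\sigma+y)\,dy\le\frac{2e^{\lambda\sigma}}{(\lambda\sigma)^2}\,\overline\Phi(t)=\frac{e^2}2\,\overline\Phi(t).\qedhere
\]
\end{proof}

\subsection{Proof of optimality (Theorem~\ref{thm:sharp})}
The upper bound on $\tau_A$ is Theorem~\ref{thm:main}(i). For $z,\lambda>0$ and $n>\lambda$, consider
\begin{equation}\label{eq:bernoulli}
f=-z\sum_{k=1}^n\xi_k,\qquad \xi_k\ \text{i.i.d.\ Bernoulli}(\lambda/n).
\end{equation}
Here $W=A^\pi=z^p\lambda$ for every $\pi$. As $n\to\infty$, $f-\E f$ converges in law to $z(\lambda-P_\lambda)$, where $P_\lambda$ is Poisson with mean $\lambda$.

If $p=2$, take $z=\sqrt{v/\lambda}$ and then let $\lambda\to\infty$. The central limit theorem gives $\tau_{\rm sum}(r)\ge\overline\Phi(\sqrt{2r})\asymp(1+r)^{-1/2}e^{-r}$. Since $\gamma_2=1/2$ and $\tau_{\rm sum}\le\tau_A$, this settles the case $p=2$. From now on, $p<2$.

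\paragraph{Lower bound for sums.} In \eqref{eq:bernoulli}, take $z=u$ and $\lambda=je^u$ for an integer $j\ge1$. Put $v=u^p\lambda$ and $t=pcv=u\phi'(u)\lambda=u(\lambda-j)$. Then $r=I(t,v)=t-cv=j(e^u-1-u)$, and $f-\E f\ge t$ exactly when $\sum_k\xi_k\le j$. Using $j!\le e\sqrt j\,(j/e)^j$,
\[
\tau_{\rm sum}(r)\ge\Pp(P_\lambda=j)\ge\frac{e^{-\lambda+uj+j}}{e\sqrt j}=\frac{e^{-r}}{e\sqrt j}.
\]
These values of $r$ are the multiples of a constant depending only on $p$. Monotonicity extends the lower bound to all $r>0$.

\paragraph{Upper bound for sums.} For additive $f$, the $D_k$ are independent and $S=\sum_k(\E D_k-D_k)$. By monotonicity and scaling, we may assume $v=\sum_k\E D_k^p$ and $t=pcv$, so that $r=t-cv=(p-1)cv$. Let $y_k=\E[1-e^{-D_k}]$. By Lemma~\ref{lem:scalar},
\begin{equation}\label{eq:deficit}
\begin{split}
\Delta_k\coloneqq c\,\E D_k^p-\ln\E e^{\E D_k-D_k}&=\E[cD_k^p-\phi(D_k)]-y_k-\ln(1-y_k)\\
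&\ge\omega_0\,\E[D_k^p\mathbf 1_{\{D_k\notin J\}}]+y_k^2/2 .
\end{split}
\end{equation}
Put $\Delta=\sum_k\Delta_k$. Let $Q$ be the probability measure with density proportional to $e^S$, under which the $D_k$ remain independent. Write $\mathcal Q(Y)=\sup_xQ(x\le Y\le x+u/8)$. Then
\begin{equation}\label{eq:tilt}
\Pp(S\ge t)=e^{-r-\Delta}\,\E_Q\bigl[e^{t-S}\mathbf 1_{\{S\ge t\}}\bigr]\le\frac{e^{-r-\Delta}\,\mathcal Q(S)}{1-e^{-u/8}}.
\end{equation}
The Kolmogorov--Rogozin inequality \citep{rogozin} states that, for independent real variables $Y_k$ and an absolute constant $C$,
\[
\mathcal Q\Bigl(\sum_kY_k\Bigr)\le C\Bigl(\sum_k\bigl(1-\mathcal Q(Y_k)\bigr)\Bigr)^{-1/2}.
\]
Let $\theta_k=\Pp(D_k\in J)$ and $\eta_k=\Pp(D_k>u/4)\ge\theta_k$. An interval of length $u/8$ misses at least one of $[0,u/4]$ and $J$. On both sets, the tilted density $e^{-D_k}/\E e^{-D_k}$ is at least $e^{-2u}$. Hence
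\[
1-\mathcal Q(D_k)\ge e^{-2u}\min\{1-\eta_k,\theta_k\}\ge e^{-2u}(\theta_k-\eta_k^2).
\]
By \eqref{eq:deficit}, $\E D_k^p\le(2u)^p\theta_k+\Delta_k/\omega_0$ and $(1-e^{-u/4})^2\eta_k^2\le y_k^2\le2\Delta_k$. Therefore $\sum_k(1-\mathcal Q(D_k))\ge a_1r-a_2\Delta$, where $a_1,a_2>0$ depend only on $p$. If $a_2\Delta\le a_1r/2$, then $\mathcal Q(S)=O(r^{-1/2})$. Otherwise, $e^{-\Delta}=O(r^{-1/2})$. Both factors are at most one, so \eqref{eq:tilt} gives the upper bound.

\paragraph{Lower bound for $\tau_A$.} Let $\tau(r)\le\tau_A(r)$ be the supremum restricted to functions of Bernoulli inputs with $A^{\rm id}\le v$, where ${\rm id}$ is the natural ordering. This is again a nonincreasing function of $r$, and it is positive by the examples \eqref{eq:bernoulli}.

Let $\xi$ be Bernoulli$(\varepsilon)$ with $0<\varepsilon<1$, and let $d>0$ satisfy $\varepsilon d<x$ and $\varepsilon d^p<v$. Take centered functions $f_0,f_1$ of disjoint sets of further independent Bernoulli inputs, each with $A^{\rm id}\le v-\varepsilon d^p$. Set
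\[
f=d(\varepsilon-\xi)+(1-\xi)f_0+\xi f_1,
\]
and reveal $\xi$ first, then the inputs of $f_0$, then those of $f_1$. The first gap is $d\xi$, and the later nonzero gaps are those of $f_\xi$. So $f$ is centered and has $A^{\rm id}\le v$. Optimizing over $f_0$ and $f_1$ gives
\begin{equation}\label{eq:dp}
\tau(I(x,v))\ge\E\,\tau(r'),\qquad r'=I(x-\varepsilon d+d\xi,\ v-\varepsilon d^p).
\end{equation}

Let $\mu=\tau(2K+1)/G_-(2K)>0$ and $g=\mu G_--\tau$ on $[2K,\infty)$. We claim that $g\le0$. By monotonicity, this holds on $[2K,2K+1]$. Suppose that $g^*=\sup g$ is positive. Since $G_-$ decreases to zero, $g^*$ is finite and equals the supremum of $g$ over some compact interval $[2K+1,r_1]$.

For $r$ in this interval, take $v=1$, choose $x$ with $I(x,1)=r$, and choose $d$ as in Lemma~\ref{lem:generator}(b). Both $x$ and $d$ are continuous in $r$. For small $\varepsilon$, uniformly in $r$, inequality \eqref{eq:dp} applies and $r'\ge2K$. The function $F(r,\varepsilon)=\E\,G_-(r')$ has a jointly continuous derivative in $\varepsilon$, and
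\[
F(r,0)=G_-(r),\qquad \partial_\varepsilon F(r,0)=\Lg_dU^-(x,1)>0 .
\]
By compactness, there are $\varepsilon,\eta>0$ with $F(r,\varepsilon)\ge G_-(r)+\eta$ on the whole interval. Together with \eqref{eq:dp}, this gives $g^*\ge\E g(r')\ge g(r)+\mu\eta$. Taking the supremum over $r$ gives a contradiction.

Thus $\tau_A(r)\ge\mu G_-(r)\ge\mu(1+r)^{-\gamma}e^{-r}$ for $r\ge2K$. Monotonicity covers smaller $r$. \qed

\subsection{Proofs for the applications}
The bounds on $W$ below are those of \citet[Appendices~A.3--A.5]{eep}; we recall the short arguments.

For the empirical mean, $D_k\le(b_k-X_k)/n$, so $W\le n^{1-p}M$. Theorems~\ref{thm:main}(i) and~\ref{thm:sharp} give Corollary~\ref{cor:mean}.

The median is nondecreasing and $1$-Lipschitz in each argument. So for $\widehat\mu$ we have $D_k\le N(b_k-X_k)/n$ and $W\le N^pn^{1-p}M$. Theorem~\ref{thm:main}(i) gives Corollary~\ref{cor:mom}.

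For Corollary~\ref{cor:risk}, let $f=\sup_{g\in\mathcal G}(\E g(X_1)-n^{-1}\sum_jg(X_j))$. It is integrable, being at most $M_{\mathcal G}^{1/p}$ and at least the value at any fixed $g$. Deleting the term $j=k$ gives an upper bound on $\sup_kf$. Choose, measurably in the other inputs, a loss $g$ that attains this upper bound within $\eta>0$. Then $D_k\le\eta+g(X_k)/n$. Applying Minkowski's inequality and letting $\eta\downarrow0$ gives $W\le n^{1-p}M_{\mathcal G}$. Symmetrization gives $\E f\le2\mathfrak R_n$, and Theorem~\ref{thm:main}(ii) completes the proof. \qed

\section{Mathematical Results}\label{app:math}
\begin{lemma}\label{lem:scalar}
For $p<2$, the number $u$ is well defined and maximizes $\phi(z)/z^p$. Moreover, $0<\gamma<1/2$, $1/q<\kappa<1$, and $\kappa\to1$ as $p\downarrow1$. For every $p\in(1,2]$, we have $\alpha=u^{2-p}e^{-u}/(2p)$, with $0^0=1$, and there is $\omega_0>0$ such that
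\[
\omega(z)\ge\omega_0(z-u)^2\quad\text{for }z\in J,\qquad \omega(z)\ge\omega_0\quad\text{for }z\in(0,\infty)\setminus J.
\]
\end{lemma}

\begin{proof}
We have $(\phi(z)/z^p)'=\chi(z)/z^{p+1}$, where $\chi(z)=z\phi'(z)-p\phi(z)$ satisfies $\chi(0)=0$ and
\[
\chi'(z)=(1-e^{-z})\Bigl(\frac z{e^z-1}-(p-1)\Bigr).
\]
The function $z/(e^z-1)$ decreases strictly from $1$ to $0$, and $\chi(z)\to-\infty$ as $z\to\infty$.

For $p<2$, it follows that $\chi$ has exactly one positive zero $u$, and $\chi'(u)<0$. Thus $\phi(z)/z^p$ increases strictly before $u$, decreases strictly after $u$, and has a negative second derivative at $u$. This gives the bounds on $\omega$. The inequality $\chi'(u)<0$ reads $u/(e^u-1)<p-1$, so $\gamma<1/2$, and $u\to\infty$ as $p\downarrow1$. The equation $\chi(u)=0$ reads $pc=(1-e^{-u})/u^{p-1}$. This gives the formula for $\alpha$. It also gives $pc<1$, hence $\kappa>1/q$, because $1-e^{-u}<\min\{1,u\}\le u^{p-1}$. Finally, $z-cz^p\le1-e^{-z}$ with equality at $u$, so $\kappa=\max_{z\ge0}(z-cz^p)$ lies in $[1-e^{-u},1)$.

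For $p=2$, $\chi$ is negative on $(0,\infty)$, so $\omega$ is increasing. Taylor's formula gives $\omega(z)\ge z/6-z^2/24\ge z^2/8$ on $(0,1]$, and $\alpha=1/4$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $D\ge0$ have $m=\E D$ and $a=\E D^p<v$. For $x\in\mathbb R$, let
\[
\mathcal R=\{(y,v-\theta a):0\le\theta\le1,\ y\ge x-\theta m\}.
\]
Suppose that $U$ is smooth near $\mathcal R$, that $U,U_x,U_v$ are bounded on $\mathcal R$, and that $U_{xx}\ge0$ and $\Lg_dU\le0$ on $\mathcal R$ for all $d\ge0$. Then $\E\,U(x-m+D,v-a)\le U(x,v)$.
\end{lemma}

\begin{proof}
Put $x_\theta=x-\theta m$, $v_\theta=v-\theta a$, and
\[
\psi(\theta)=(1-\theta)\,U(x_\theta,v_\theta)+\theta\,\E\,U(x_\theta+D,v_\theta).
\]
We must show that $\psi(1)\le\psi(0)$. Fix $\theta$, and let
\[
\Gamma(y)=\E\,U(y+D,v_\theta)-U(y,v_\theta),\qquad \Lambda(y)=m\,U_x(y,v_\theta)+a\,U_v(y,v_\theta).
\]
For $y\ge x_\theta$, convexity and $D\ge0$ give $\Gamma(x_\theta)\le\Gamma(y)$, and $\E\,\Lg_DU(y,v_\theta)\le0$ gives $\Gamma(y)\le\Lambda(y)$. The boundedness assumptions allow differentiation under the expectation, so
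\[
\psi'(\theta)=\Gamma(x_\theta)-(1-\theta)\Lambda(x_\theta)-\theta\,\E\,\Lambda(x_\theta+D)\le0.\qedhere
\]
\end{proof}

\end{document}
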